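\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\D{\mathcal{D}}
\def\F{\mathcal{F}}
\def\h{\mathcal{H}}
\def\K{\mathcal{K}}
\def\T{\mathcal{T}}
\def\e{\epsilon}
\def\g{\gamma}
\def\dist{\operatorname{dist}}

\begin{document}
\title[Codegree threshold for squared Hamilton cycles]{Minimum codegree threshold for the square of a tight Hamilton cycle, up to an additive constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the codegree threshold for the square of a tight Hamilton cycle in an $n$-vertex 3-uniform hypergraph is $\frac34n+O(1)$. This proves a conjecture of Lang and Sanhueza-Matamala and of Bandyopadhyay, Lo and Mycroft, with a bounded error term in place of the conjectured $o(n)$. We also show that codegree $\frac34n-1$ forces the tetrahedra to be tightly connected. This bound is sharp, and Hadamard matrices give new extremal examples.
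\end{abstract}

\maketitle

\section{Introduction}

Let $\h=(V,E)$ be a 3-uniform hypergraph (a \emph{3-graph}). The \emph{minimum codegree} $\delta_2(\h)$ is the least number of edges containing a pair of vertices. A \emph{tetrahedron} is a set of four vertices all of whose triples are edges. A sequence of distinct vertices is a \emph{squared path} if any four consecutive terms form a tetrahedron, and a \emph{squared cycle} is a cyclic sequence with the same property. A squared cycle through all vertices is the \emph{square of a tight Hamilton cycle}. Let $s(n)$ be the least integer such that every $n$-vertex 3-graph $\h$ with $\delta_2(\h)\ge s(n)$ contains one.

For graphs, P\'osa conjectured that minimum degree $2n/3$ forces the square of a Hamilton cycle, and Koml\'os, S\'ark\"ozy and Szemer\'edi proved this for large $n$ (see \cite{KSS}). For 3-graphs, R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS} showed that codegree $(1/2+o(1))n$ forces a tight Hamilton cycle. After work of Pikhurko \cite{Pik}, the threshold for a partition into tetrahedra was found to be $(3/4+o(1))n$ by Lo and Markstr\"om \cite{LM}, and was determined exactly by Keevash and Mycroft \cite{KM}.

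Bedenknecht and Reiher \cite{BR} proved that $s(n)\le(4/5+o(1))n$, and Pavez-Sign\'e, Sanhueza-Matamala and Stein \cite{PSS} extended this to other powers and uniformities. Recently Bandyopadhyay, Lo and Mycroft \cite{BLM} obtained
\[
\lfloor 3n/4\rfloor-1\le s(n)\le(7/9+o(1))n.
\]
It is conjectured in \cite[Conjecture 12.3]{LS} and \cite[Conjecture 1.2]{BLM} that $s(n)=(3/4+o(1))n$. We prove the stronger statement that $s(n)=3n/4+O(1)$.

\begin{theorem}[Main Result]\label{thm:main}
There is an absolute constant $C$ such that every 3-graph $\h$ of sufficiently large order $n$ with
\begin{equation}\label{eq:deg}
\delta_2(\h)\ge\tfrac34n+C
\end{equation}
contains the square of a tight Hamilton cycle.
\end{theorem}

Our proof gives $C=2^{47}$, and we do not determine the best value of $C$. For the underlying connectivity problem we obtain a sharp bound. The tetrahedra of $\h$ are \emph{tightly connected} if any two are joined by a sequence of tetrahedra in which consecutive members share three vertices. This was known when $\delta_2(\h)>7n/9$ \cite{BLM}, and conjectured when $\delta_2(\h)\ge(3/4+o(1))n$ \cite[Conjecture 12.4]{LS}.

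\begin{theorem}[Connectivity]\label{thm:conn}
If $\h$ is a 3-graph of order $n\ge16$ with $\delta_2(\h)\ge\frac34n-1$, then the tetrahedra of $\h$ are tightly connected.
\end{theorem}

By the next proposition, Theorem~\ref{thm:conn} is sharp whenever $4\mid n$, and for infinitely many $n$ in each other residue class modulo 4. For the latter $n$ it also improves the lower bound on $s(n)$ from \cite{BLM}.

\begin{proposition}\label{prop:lower}
Suppose that $n\ge8$ is divisible by $4$, or that $2h-3\le n\le2h-1$ where $h\ge8$ is the order of a Hadamard matrix. Then some 3-graph of order $n$ with minimum codegree at least $\lceil3n/4\rceil-2$ has no square of a tight Hamilton cycle, and its tetrahedra are not tightly connected.
\end{proposition}

\begin{proof}
When $4\mid n$ we use the construction of \cite{Pik}, as in \cite{BR,BLM}. Split $V$ into equal parts $V_g$, $g\in\mathbb Z_2^2$, and omit exactly the triples whose indices sum to zero. The minimum codegree is $3n/4-2$. Every tetrahedron has $0$ or $2$ vertices in $V_0$, and both cases occur. So the tetrahedra are not tightly connected, and a spanning squared cycle would force $|V_0|=n/2$.

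In the second case, take a Hadamard matrix of order $h$ whose first column is constant. Let $V=A\cup B$, where $A$ is the set of rows and $B$ consists of $n-h$ of the other columns. Omit exactly the triples $aa'x$ such that the rows $a,a'$ agree in the column $x$. Every pair lies in at most $h/2-1$ omitted triples, so the minimum codegree is at least $n-1-h/2=\lceil3n/4\rceil-2$. In any column, two of any three rows agree. Hence no tetrahedron has exactly three vertices in $A$, and the tetrahedra in $A$ are not connected to those in $B$. In a spanning squared cycle, any four consecutive vertices would therefore include at most two from $A$. This is impossible because $|A|>n/2$.
\end{proof}

We prove Theorem~\ref{thm:main} by the absorbing method of \cite{RRS}. Our starting point is the argument of Han and Zhao \cite{HZ}, who build absorbers from pairs of vertices that are \emph{reachable} in the sense of \cite{LM}, prove reachability only for most pairs, and treat the exceptions separately. We use reachability for tetrahedra as well as for vertices, and we record divisibility by lattices as in \cite{KM,Han}.

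Until the end of Section 4, $\h=(V,E)$ runs through a sequence of 3-graphs of orders $n\to\infty$ with $\delta_2(\h)\ge3n/4$, and $n$ is assumed to be large. Two ordered tetrahedra are \emph{adjacent} if they differ in exactly one coordinate. Given a map $\g$ from $V$ to an abelian group and a set or sequence $S$ of vertices, we put $\g(S)=\sum_{v\in S}\g(v)$.

\begin{lemma}[Partition Lemma]\label{lem:P}
After passing to a subsequence, there are constants $p\le256$, $m$ and $\beta>0$, an abelian group $G$ of order at most $256$, and for each $n$ a map $\g:V\to G$ and disjoint sets $\K_1,\dots,\K_p$ of ordered tetrahedra, with the following properties.
\begin{itemize}
\item[(P1)] Each $\K_i$ has $\Omega(n^4)$ members. Only $o(n^4)$ ordered tetrahedra lie in no $\K_i$, and only $o(n^5)$ adjacent pairs meet two different sets $\K_i$.
\item[(P2)] $\g(K)=0$ for all $K\in\bigcup\K_i$, and $G$ is generated by elements each of which is the image of $\Omega(n)$ vertices.
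\item[(P3)] For any disjoint $K,K'\in\K_i$ there are at least $\beta n$ pairwise disjoint sequences $W$ such that $|W|\le m$, $\g(W)=0$ and $KWK'$ is a squared path.
\item[(P4)] Let $U\subseteq V$ with $1\le|U|\le256$ and $\g(U)=0$. For some $k\le m$ there are at least $\beta n^k$ $k$-sets $F\subseteq V\setminus U$ such that both $F$ and $F\cup U$ can be partitioned into tetrahedra, none of which contains two vertices of $U$.
\end{itemize}
\end{lemma}

We fix these objects. The sets $\K_i$ are called \emph{classes} and their members \emph{typical}. The \emph{ends} of a squared path are the ordered tetrahedra formed by its first four and its last four vertices. A \emph{tile of class $\K_i$} is a squared path $Q$ with $\g(Q)=0$ and both ends in $\K_i$.

\begin{lemma}[Absorbing Lemma]\label{lem:A}
For every $\theta>0$ there is $\xi>0$ such that the following holds for any set $X$ of $O(1)$ vertices. There are at most $p$ disjoint tiles in $V\setminus X$, whose union $Y$ has at most $\theta n$ vertices, such that for every $U\subseteq V\setminus Y$ with $|U|\le\xi n$ and $\g(U)=0$, they can be replaced by disjoint tiles with the same ends and with union $Y\cup U$.
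\end{lemma}

\begin{lemma}[Cover Lemma]\label{lem:C}
Let $\e>0$ be fixed and let $X\subseteq V$ with $|X|\le n/200$. Then $V\setminus X$ contains at most $\e n$ disjoint tiles that cover all but at most $\e n$ of its vertices.
\end{lemma}

\begin{lemma}[Bridging Lemma]\label{lem:B}
Suppose that \eqref{eq:deg} holds with $C=2^{47}$. Then there are disjoint squared paths $Q_1,\dots,Q_t$, where $1\le t\le2^{17}$ and $8\le|Q_j|\le16$, such that $\sum_j\g(Q_j)=\g(V)$, the last end of $Q_j$ and the first end of $Q_{j+1}$ lie in a common class for every $j$ (modulo $t$), and every class occurs in this way.
\end{lemma}

Let us first deduce the main theorem from these lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that there are counterexamples of arbitrarily large order with $C=2^{47}$, and apply Lemma~\ref{lem:P} to a sequence of them. Take $Q_1,\dots,Q_t$ from Lemma~\ref{lem:B}. Apply Lemma~\ref{lem:A} with $X=\bigcup Q_j$ and $\theta=\min\{\beta/3,1/500\}$ to obtain absorbing tiles with union $Y$. We may assume $\xi\le1/500$.

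Put each vertex outside $X\cup Y$ into a set $R$ independently with probability $\xi/4$. For each pair $K,K'$ in (P3), at least $\beta n/2$ of the sequences $W$ avoid $X\cup Y$. By Chernoff's bound we can fix $R$ such that $|R|\le\xi n/2$ and, for each such pair, at least $\beta'n$ of these sequences lie in $R$, where $\beta'=(\xi/4)^m\beta/4$. Apply Lemma~\ref{lem:C} to $X\cup Y\cup R$ with $\e=\min\{\xi/2,\beta'/(2m)\}$.

Arrange $Q_1,\dots,Q_t$ cyclically, and place each absorbing tile and each covering tile in a gap that belongs to its class. There are at most $\e n+O(1)$ pieces, so we can greedily join consecutive ones by disjoint sequences $W\subseteq R$. We obtain a squared cycle on whose vertices $\g$ sums to $\g(V)$. The set $U$ of remaining vertices thus has $\g(U)=0$, and $|U|\le|R|+\e n\le\xi n$. Absorbing $U$ makes the cycle spanning, a contradiction.
\end{proof}

Lemma~\ref{lem:B} replaces the usual analysis of an extremal case, so we need not classify the near-extremal 3-graphs. It is the only place where the constant $C$ and Theorem~\ref{thm:conn} are used.

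Section 2 collects our tools. Lemmas \ref{lem:P}--\ref{lem:C} are proved in Section 3, Lemma~\ref{lem:B} in Section 4, and Theorem~\ref{thm:conn} in Section 5, which is independent of the other sections.

\section{Blow-ups, regularity and closed sets}

\subsection{Known results}
A \emph{$t$-blow-up} in a family $\F\subseteq V^k$ is a $k\times t$ array of distinct vertices such that every choice of one entry from each row gives a member of $\F$. If $K$ is a sequence of rows, then $K^{(c)}$ denotes the sequence of their entries in column $c$. We use supersaturation \cite{ES} in the following form.

\begin{fact}\label{fact:blow}
For fixed $k$ and $t$, a family of $\Omega(n^k)$ $k$-tuples contains $\Omega(n^{kt})$ $t$-blow-ups.
\end{fact}

In an $s$-uniform hypergraph, an $s$-tuple of disjoint vertex sets is \emph{$\eta$-regular} if its density changes by at most $\eta$ when each set is replaced by a subset of relative size at least $\eta$.

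\begin{theorem}[Weak Regularity Lemma \cite{Chung}]\label{thm:reg}
For all $s,t_0$ and $\eta>0$ there is $T$ such that every $s$-uniform hypergraph of large order $N$ has $t$ disjoint vertex sets of equal size (clusters), $t_0\le t\le T$, which cover all but at most $\eta N$ vertices and of which all but at most $\eta\binom ts$ $s$-tuples are $\eta$-regular.
\end{theorem}

\begin{theorem}\label{thm:turan}
The following hold for 3-graphs of sufficiently large order $N$.
\begin{itemize}
\item[(i)] \textup{(Chung and Lu \cite{CL})} Edge density at least $0.6$ forces a tetrahedron.
\item[(ii)] \textup{(Balogh, Clemen and Lidick\'y \cite{BCL})} Minimum codegree at least $0.745N$ forces a copy of $K_5^3$, the complete 3-graph on five vertices.
\end{itemize}
\end{theorem}

\subsection{Resampling}
In a 3-graph of order $n$ with minimum codegree at least $3n/4-1$, every pair lies in at most $n/4-1$ non-edges. Hence
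\begin{equation}\label{eq:ext}
\text{every edge lies in at least } n-3-3(n/4-1)=n/4 \text{ tetrahedra.}
\end{equation}
To \emph{resample} coordinate $j$ of an ordered tetrahedron is to replace it by a uniformly random vertex that forms a tetrahedron with the other three. This preserves the uniform distribution on ordered tetrahedra. If every coordinate is resampled at least once, then each outcome has probability at most $(4/n)^4$. If $K'$ arises from $K$ by resampling $1,2,3,4$ in this order, then $KK'$ is a squared path provided that its vertices are distinct. The order $4,3,2,1$ gives $K'K$ instead.

\subsection{Closed sets}
Consider a sequence of multigraphs $\Gamma$ with $\Omega(n^a)$ but at most $n^a$ vertices, and with maximum degree $O(n^b)$. A vertex set, specified along a subsequence, is \emph{closed} if it has $\Omega(n^a)$ vertices and only $o(n^{a+b})$ edges leave it.

\begin{lemma}\label{lem:closed}
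Suppose that every closed set has at least $(1/q-o(1))n^a$ vertices. Then, along a subsequence, $V(\Gamma)$ has a partition into at most $q$ closed sets with the following property. For every $\alpha>0$ there are $m$ and $\beta>0$ such that any two subsets $X,Y$ of the same part with $|X|,|Y|\ge\alpha n^a$ are joined by at least $\beta n^{a+bj}$ walks of length $j$, for some $0\le j\le m$.
\end{lemma}

\begin{proof}
The set $V(\Gamma)$ is closed. Among all partitions into closed sets along all subsequences, take one with the most parts. It has at most $q$ parts. Fix a part $U$ and $\alpha>0$. There is $\eta>0$ such that, for large $n$, every partition of $U$ into two sets of size at least $\alpha n^a/2$ has at least $\eta n^{a+b}$ crossing edges, since otherwise we could split $U$ along a subsequence.

Let $X_0=X$, and obtain $X_{i+1}$ from $X_i$ by adding all vertices of $U$ that send at least $\eta n^b/2$ edges to $X_i$. While $|U\setminus X_i|\ge\alpha n^a/2$, this adds $\Omega(n^a)$ vertices. So $X_m$ contains half of $Y$ for a constant $m$. By induction and the pigeonhole principle, each vertex of $X_i$ is the end of $\Omega(n^{bj})$ walks of length $j$ from $X$, for some $j\le i$. It remains to take the most frequent $j$ on $X_m\cap Y$.
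\end{proof}

\section{Proofs of Lemmas \ref{lem:P}, \ref{lem:A} and \ref{lem:C}}

In this section the constants implicit in $\Omega(\cdot)$ and $O(\cdot)$ do not depend on the vertices or sets under consideration.

\begin{proof}[Proof of Lemma~\ref{lem:P}]
\textbf{Reachable vertices.} Define a multigraph on $V$ with one edge $uv$ for each ordered triple that forms a tetrahedron with both $u$ and $v$. A similar graph appears in \cite{BR}. By \eqref{eq:ext}, each vertex forms a tetrahedron with at least $(3/16-o(1))n^3$ ordered triples, and each of these has at least $n/4$ extensions. So all degrees are at least $n^4/25$, and a closed set (with $a=1$, $b=4$) has at least $(1/4-o(1))n$ vertices. Lemma~\ref{lem:closed} gives a partition into $r\le4$ closed sets.

Only $o(n)$ vertices send fewer than $n^4/100$ edges to their own part. Move each of them to a part to which it sends at least $n^4/100$ edges, and call the resulting parts $V_1,\dots,V_r$. Every vertex of $V_i$ is joined, with multiplicity at least $n^3/200$, to at least $n/200$ vertices of the $i$th original part. By Lemma~\ref{lem:closed}, any distinct $u,v\in V_i$ are therefore joined by $\Omega(n^{4j-1})$ walks of some bounded length $j$. Write such a walk as $u=u_0,T_1,u_1,\dots,T_j,u_j=v$, where the $T_l$ are triples. In all but $O(n^{4j-2})$ walks no vertex is repeated. For these, the set $W$ of vertices other than $u,v$ has the property that both $W\cup\{u\}$ and $W\cup\{v\}$ can be partitioned into tetrahedra. As in \cite{HZ}, we call $W$ a \emph{reachable set} for $u$ and $v$.

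\smallskip
\textbf{The group.} The \emph{index} of $S\subseteq V$ is $(|S\cap V_1|,\dots,|S\cap V_r|)$. Pass to a subsequence on which each vector is the index of either $\Omega(n^4)$ or $o(n^4)$ tetrahedra, and call it \emph{frequent} in the first case. Let $L$ be the lattice generated by the frequent vectors, let $G=\mathbb Z^r/L$, and let $\g$ map $V_i$ to the $i$th unit vector. Then $\g$ sums to zero on all but $o(n^4)$ tetrahedra.

We claim that $L$ has rank $r$. Otherwise there is $w:V\to[-1,1]$, constant on each part and equal to $1$ on some part, that sums to zero on all but $o(n^4)$ tetrahedra. By \eqref{eq:ext}, all but $o(n^3)$ edges $xyz$ lie in a tetrahedron of weight zero. If $w(x)=w(y)=1$, this forces $w(z)=-1$. So at least $(3/4-o(1))n$ vertices have weight $-1$. The same argument then shows that as many have weight $1$, which is absurd. Thus there are $r$ independent frequent vectors, and $|G|$ is at most the absolute value of their determinant, which is at most $4^r\le256$.

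Now let $U$ be as in (P4). Its index lies in $L$, so it equals $\sum_l\mathbf b_l-\sum_l\mathbf a_l$ for boundedly many frequent vectors $\mathbf a_l,\mathbf b_l$. Choose disjoint tetrahedra outside $U$ with these indices, and let $A$ and $B$ be the unions of those corresponding to the $\mathbf a_l$ and to the $\mathbf b_l$. Match $U\cup A$ with $B$ so that matched vertices lie in the same part, and choose a reachable set of new vertices for each matched pair. Let $F$ consist of $A$, $B$ and the reachable sets. Adding to each reachable set its vertex of $B$ gives a partition of $F$ into tetrahedra. Adding its vertex of $U\cup A$ instead gives one of $F\cup U$. By the pigeonhole principle, we obtain $\Omega(n^k)$ sets $F$ of some bounded size $k$. This proves (P4).

\smallskip
\textbf{The classes.} Consider the adjacency graph on ordered tetrahedra, with $a=4$ and $b=1$. Resampling a coordinate of a uniformly random ordered tetrahedron takes it out of a given closed set with probability $o(1)$. So all but $o(n^4)$ members of a closed set remain in it with probability $1-o(1)$ when we resample $1,2,3,4$, and likewise for $4,3,2,1$. In particular a closed set has at least $(1-o(1))(n/4)^4$ members. Lemma~\ref{lem:closed} gives a partition into closed sets $\T_1,\dots,\T_p$ with $p\le256$.

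For $K\in\T_i$, let $N^+(K)$ and $N^-(K)$ be the sets of $K'\in\T_i$ for which $KK'$, respectively $K'K$, is a squared path. Let $\K_i$ consist of all $K\in\T_i$ with $\g(K)=0$ and $|N^+(K)|,|N^-(K)|\ge n^4/500$. We have just seen that $|\T_i\setminus\K_i|=o(n^4)$, so (P1) and (P2) hold.

Let $K,K'\in\K_i$ be disjoint. For some bounded $j$ there are $\Omega(n^{4+j})$ walks $K_0,\dots,K_j$ from $N^+(K)$ to $N^-(K')$. We may assume that they all change the same coordinates in the same order, and that $\g(K_l)=0$ for all $l$. Encode such a walk by $K_0$ followed by the $j$ new vertices, and take a $(j+1)$-blow-up in the resulting family. Each $K_l$ corresponds to a sequence of four rows. Put
\[
W=K_0^{(1)}K_1^{(2)}\cdots K_j^{(j+1)}.
\]
Since $K_l$ and $K_{l+1}$ differ in only one coordinate, any four consecutive terms of $W$ come from the four rows of a single $K_l$, and so form a tetrahedron. Hence $\g(W)=0$, and $KWK'$ is a squared path if $W$ avoids $K\cup K'$. By Fact~\ref{fact:blow} we can greedily choose $\Omega(n)$ disjoint blow-ups avoiding $K\cup K'$. This proves (P3).
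\end{proof}

Next we turn the sets in (P4) into absorbers for paths by blowing them up. Absorbers built from complete partite hypergraphs were used before, for instance in \cite{PRRS}.

\begin{proof}[Proof of Lemma~\ref{lem:A}]
An \emph{absorber} for $U$ is a sequence of disjoint 12-vertex tiles outside $U$ that can be replaced by disjoint tiles with the same ends, covering the same vertices together with $U$.

Let $U$ be as in (P4). We obtain $\Omega(n^k)$ $k$-tuples $F$, with partitions $\A$ of $F$ and $\B$ of $F\cup U$ into ordered tetrahedra that occupy the same positions in every tuple. For each $u\in U$, append to the tuple a new vertex $u'$ that can replace $u$ in its tetrahedron of $\B$. By \eqref{eq:ext} there are $\Omega(n)$ choices for $u'$. Let $\B'$ be obtained from $\B$ by these replacements. By (P1) and the pigeonhole principle, we can keep a positive proportion of the tuples so that each member of $\A\cup\B'$ is typical and its class does not depend on the tuple.

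A 6-blow-up in this family yields the disjoint tiles
\[
K^{(1)}K^{(2)}K^{(3)}\quad(K\in\A),\qquad K^{(4)}K^{(5)}K^{(6)}\quad(K\in\B').
\]
They form an absorber for $U$. Indeed, delete $K^{(2)}$ from each tile of the first kind, and in each tile of the second kind insert $K^{(2)}$ after $K^{(4)}$, writing $u$ in place of the entry from the row of $u'$. There are $\Omega(n^{12})$ tiles on 12 vertices, so we may pad with further tiles. By Fact~\ref{fact:blow}, there are thus constants $a$ and $\alpha>0$ such that every $U$ as in (P4) has at least $\alpha n^{12a}$ absorbers consisting of $a$ tiles.

Let $\eta>0$ be small. Select each sequence of $a$ disjoint 12-vertex tiles independently with probability $\eta n^{1-12a}$. By the bounds of Chernoff and Markov, with positive probability we select at most $2\eta n$ sequences, at most $2(12a)^2\eta^2n$ pairs of them intersect, and each $U$ as in (P4) has at least $\alpha\eta n/2$ selected absorbers. Delete one sequence from each intersecting pair, and then all sequences that meet $X$. At least $\alpha\eta n/4$ absorbers remain for each $U$. Using (P3), greedily join all remaining tiles of each class into a single tile avoiding $X$. This is possible, and uses at most $\theta n$ vertices, if $2\eta a(12+m)\le\min\{\theta,\beta/2\}$.

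Put $\xi=\alpha\eta/4$. Any $256\ge|G|$ vertices include a nonempty set on which $\g$ sums to zero. So a set $U$ as in the lemma splits into at most $\xi n$ sets as in (P4), and each of them can be given its own absorber.
\end{proof}

For the Cover Lemma we combine sampling with blow-ups, following Lang \cite{Lang}.

\begin{proof}[Proof of Lemma~\ref{lem:C}]
Let $s$ be a multiple of $100$ that is large in terms of $\e$, and let $\eta=1/s^2$. Call an $s$-set $S\subseteq V\setminus X$ \emph{good} if every pair in $S$ lies in at most $0.255s$ non-edges of $\h[S]$, and all ordered tetrahedra in $S$ are typical. By Hoeffding's inequality and (P1), all but an $\eta$-proportion of the $s$-sets are good.

We claim that a good set $S$ has a perfect fractional tiling, that is, nonnegative weights on its tetrahedra that sum to $1$ at every vertex. Otherwise Farkas' Lemma gives vertex weights $w_1\le\dots\le w_s$ with negative sum such that every tetrahedron has nonnegative weight. The first two vertices extend to an edge within the first $0.26s$ vertices, and this edge extends to a tetrahedron within the first $0.78s$. By Theorem~\ref{thm:turan}(i), the first $0.66s$ vertices also contain a tetrahedron. Therefore
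\[
0\le0.22(w_1+w_2+w_{0.26s})+0.12w_{0.66s}+0.22w_{0.78s}\le\frac1s\sum_iw_i<0,
\]
where the middle inequality follows by cutting $[s]$ at $0.22s$, $0.44s$, $0.66s$ and $0.78s$. This proves the claim. The weights can be taken rational. So there is $M=M(s,\e)$ such that every good set has a perfect fractional tiling whose nonzero weights, multiplied by $M$, are integers larger than $1/\e$.

Call an $M$-blow-up of good $s$-tuples \emph{homogeneous} if all its transversals induce the same labeled 3-graph, with the same class for each ordered tetrahedron. Its vertices can be partitioned into tiles with more than $1/\e$ vertices each: for a tetrahedron of weight $x$, concatenate $Mx$ copies of it.

Apply Theorem~\ref{thm:reg} with large $t_0$ to the hypergraph of good sets. The average density of non-good sets in an $s$-tuple of clusters is at most $2\eta$. So all but a $5\eta$-proportion of these tuples are $\eta$-regular with density at least $1/2$. Grouping the clusters at random, we find disjoint such tuples that cover all but a $6\eta$-proportion of the clusters. By regularity, the pigeonhole principle and Fact~\ref{fact:blow}, we can remove homogeneous $M$-blow-ups from each of these tuples until less than an $\eta$-proportion of its vertices remains. At most $8\eta n\le\e n$ vertices are left uncovered.
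\end{proof}

\section{Proof of Lemma \ref{lem:B}}

A \emph{bridge of type $(i,g,i')$} is a squared path $KWK'$ with $K\in\K_i$, $K'\in\K_{i'}$, $|W|\le8$ and $\g(W)=g$. There are at most $2^{24}$ types. A type is \emph{abundant} if $\h$ contains $2^{21}$ disjoint bridges of that type. For each other type take a maximal family of disjoint bridges, and delete all their vertices. We delete at most $2^{49}=4C$ vertices. So the remaining 3-graph $\h'$, of order $n'$, satisfies $\delta_2(\h')\ge3n'/4-1$, and every bridge in $\h'$ has abundant type.

Let $\T$ be the set of ordered tetrahedra of $\h'$. As in \cite{BLM}, we use Theorem~\ref{thm:turan}(ii) to find a copy of $K_5^3$. In it, any two coordinates of an ordered tetrahedron can be exchanged in three steps with the help of the fifth vertex. Together with Theorem~\ref{thm:conn}, this shows that
\begin{equation}\label{eq:conn}
\text{the adjacency graph on $\T$ is connected.}
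\end{equation}

Let $\D$ be the directed multigraph on $[p]$ that has an arc from $i$ to $i'$ with label $g$ for each abundant type $(i,g,i')$. A walk given by \eqref{eq:conn} may hold on to the same exceptional vertices for many steps, so it does not directly yield a squared path. The next claim overcomes this.

\begin{claim}\label{clm:strong}
$\D$ is strongly connected.
\end{claim}

\begin{proof}
Suppose that no arc leaves some nonempty proper subset $J$ of $[p]$. Let $f:\T\to\{0,1\}$ be the indicator of $\bigcup_{i\in J}\K_i$. For a word $\sigma$ over $[4]$ and a function $\phi$ on $\T$, let $E_\sigma\phi(K)$ be the expected value of $\phi$ after the coordinates of $K$ are resampled in $\h'$ in the order $\sigma$. Thus $E_{\sigma\sigma'}=E_\sigma E_{\sigma'}$. A word is \emph{complete} if it contains all four letters. For $i\in[4]$ let
\[
f_i^+=E_{i,i+1,\dots,4,1,2,3,4}f,\qquad f_i^-=E_{i-1,\dots,1,4,3,2,1}f.
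\]

Write $K\in\T$ cyclically, starting from its $i$th coordinate. Extend it to the right by the first word and, independently, to the left by the second. This gives a sequence $K^-WK^+$ with $|W|=8$, and with probability $1-o(1)$ its vertices are distinct and $K^-,K^+$ are typical. With probability $f_i^-(K)(1-f_i^+(K))$ we have $f(K^-)=1$ and $f(K^+)=0$. As no arc leaves $J$, it follows that
\begin{equation}\label{eq:noarc}
f_i^-(K)\bigl(1-f_i^+(K)\bigr)=o(1)\quad\text{uniformly in }K\in\T.
\end{equation}

A \emph{$k$-fiber} is a nonempty set $\Phi$ consisting of all members of $\T$ with prescribed vertices in a given set $I$ of $k$ coordinates. By \eqref{eq:ext}, $(n'/4)^{4-k}\le|\Phi|\le n^{4-k}$. For $[0,1]$-valued functions we write $\phi\approx\psi$ on $\Phi$ if the mean of $|\phi-\psi|$ over $\Phi$ is $o(1)$, or equivalently if the mean of $(\phi-\psi)^2$ is $o(1)$. Let $f^*$ be $E_{1234}f$ rounded to the nearest integer. We prove the following by induction on $k=0,\dots,4$.
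\begin{itemize}
\item[$(*)$] For each fixed complete word $\sigma$ we have $E_\sigma f\approx f^*$ on $\Phi$, uniformly over all $k$-fibers $\Phi$.
\end{itemize}

By (P1), $E_jf\approx f$ on $\T$ for each $j$. Hence $E_\sigma f\approx f\approx f^*$ on $\T$, which is the case $k=0$. After a complete word each outcome has probability $O(n^{-4})$, so we also get
\begin{equation}\label{eq:pad}
E_\sigma f-E_\sigma E_{1234}f=o(1)\quad\text{uniformly on $\T$, for complete $\sigma$.}
\end{equation}

Now let $k\ge1$ and fix a $k$-fiber $\Phi$ with coordinate set $I$. For $j\notin I$, the operator $E_j$ is an orthogonal projection on $L^2(\Phi)$, where $\Phi$ carries the uniform probability measure. For $s\in I$ put $h_s=E_sf^*$. Resampling coordinate $s$ of a random member of $\Phi$ gives a member of a $(k-1)$-fiber $\Phi'$, each with probability $O(1/|\Phi'|)$. Write a complete word as $\sigma=\tau s\sigma'$, where $s$ is its first letter in $I$. Then \eqref{eq:pad} and the induction hypothesis give
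\begin{equation}\label{eq:first}
E_\sigma f\approx E_\tau E_s(E_{\sigma'1234}f)\approx E_\tau h_s\quad\text{on }\Phi.
\end{equation}

For $s\in I$, let $s^+$ be the next element of $I$ in the cyclic order (so $s^+=s$ if $k=1$). Let $\tau(s)$ be the word of letters strictly between $s$ and $s^+$, and put $h'_s=E_{\tau(s)}h_{s^+}$. By \eqref{eq:first} we have $f_{s+1}^-\approx h_s$ and $f_{s+1}^+\approx h'_s$, with indices modulo 4. So $\langle h_s,1-h'_s\rangle=o(1)$ by \eqref{eq:noarc}. Expanding the norms shows that
\[
\sum_{s\in I}\Bigl(\|h_s-h'_s\|^2+2\langle h_s,1-h_s\rangle+\bigl(\|h_{s^+}\|^2-\|h'_s\|^2\bigr)\Bigr)=2\sum_{s\in I}\langle h_s,1-h'_s\rangle=o(1).
\]
The three terms in each summand are nonnegative, so each is $o(1)$. By the third term and Pythagoras' theorem, each of the successive projections in $E_{\tau(s)}h_{s^+}$ changes the function by $o(1)$. Hence $E_jh_{s^+}\approx h_{s^+}$ for all letters $j$ of $\tau(s)$, and $h'_s\approx h_{s^+}$. By the first term, all $h_s$ are then close to one function $h$. By the second, $h$ is close to a $\{0,1\}$-valued function. Every $j\notin I$ occurs in some $\tau(s)$, so \eqref{eq:first} gives $E_\sigma f\approx h$ for every complete $\sigma$. Taking $\sigma=1234$ shows that $f^*\approx h$, and $(*)$ follows.

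A 4-fiber is a single point, so $|E_{j1234}f-f^*|<1/2$ everywhere, for each $j$. Since $E_{j1234}f$ does not depend on coordinate $j$, the function $f^*$ agrees on adjacent tetrahedra. By \eqref{eq:conn} it is constant. But $f^*\approx f$ on $\T$, and $f$ takes each of its two values $\Omega(n^4)$ times, a contradiction.
\end{proof}

The label sums of the closed walks of $\D$ at vertex $1$ form a subgroup $G_0$ of $G$, because $G$ is finite.

\begin{claim}\label{clm:group}
$G_0=G$.
\end{claim}

\begin{proof}
We compute modulo $G_0$. By Claim~\ref{clm:strong}, all walks from $1$ to $i$ have the same label sum $\varphi(i)$, so every arc from $i$ to $i'$ has label $\varphi(i')-\varphi(i)$.

Let $e$ be an ordered edge of $\h'$. By \eqref{eq:ext} and (P1), some class $\K_{i^-(e)}$ has $\Omega(n^4)$ members $K$ such that $Ke$ is a squared path in $\h'$. Define $i^+(e)$ in the same way with $eK$. For any $(a,b,c,d)\in\T$ there are then bridges in $\h'$ with $W=abc$ and with $W=abcd$, which show that
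\[
\varphi(i^+(abc))-\varphi(i^-(abc))=\g(abc),\qquad\varphi(i^+(bcd))-\varphi(i^-(abc))=\g(abcd).
\]
Thus $\g(d)=\varphi(i^+(bcd))-\varphi(i^+(abc))$. Summing cyclically, we see that $\g$ sums to zero on every tetrahedron and on every $K_5^3$ of $\h'$. So $\g$ vanishes at each vertex of a $K_5^3$. If it vanishes at three vertices of a tetrahedron, then it vanishes at the fourth. By \eqref{eq:conn} it vanishes on $V(\h')$, and (P2) gives $G_0=G$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:B}]
By Claim~\ref{clm:strong}, $\D$ has a nonempty closed walk of length at most $p^2$ that visits every vertex. By Claim~\ref{clm:group} we can append a closed walk so that the total label sum becomes $\g(V)$. A shortest such walk has length at most $p|G|$, since it never returns to a vertex with the same partial sum. The resulting walk has $t\le2^{17}$ arcs. All their types are abundant and a bridge has at most 16 vertices, so we can greedily choose disjoint bridges $Q_1,\dots,Q_t$ of these types. By (P2), $\g(Q_j)$ is the label of the $j$th arc.
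\end{proof}

\section{Proof of Theorem \ref{thm:conn}}

Suppose that $\h=(V,E)$ is a counterexample. Color the tetrahedra of one tight component red and all others blue. By \eqref{eq:ext} every edge lies in a tetrahedron, and all tetrahedra containing it have the same color. Give the edge this color, as in \cite{BLM}. Then both colors occur, and every tetrahedron is monochromatic.

For a pair $e$, let $R(e)$, $B(e)$ and $\overline N(e)$ be the sets of vertices outside $e$ that form with $e$ a red edge, a blue edge and a non-edge, respectively. Thus $|\overline N(e)|\le n/4-1$. Call $e$ \emph{red} if $B(e)=\emptyset$, \emph{blue} if $R(e)=\emptyset$, and \emph{mixed} otherwise. If $e=yz$ is mixed and $x\in R(e)$, then $B(e)\subseteq\overline N(xy)\cup\overline N(xz)$. Together with \eqref{eq:ext} and symmetry, this gives
\begin{equation}\label{eq:rb}
n/4+1\le|R(e)|,|B(e)|\le n/2-2\quad\text{for mixed }e.
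\end{equation}
Since $|R(e)|+|B(e)|\ge3n/4-1$, it follows that
\begin{equation}\label{eq:prod}
|R(e)||B(e)|\ge(n/4+1)(n/2-2)=n^2/8-2\quad\text{for mixed }e.
\end{equation}
Our aim is to show that \eqref{eq:prod} fails on average.

The \emph{link} $L_y$ of a vertex $y$ is the colored graph on $V\setminus\{y\}$ in which $zx$ is an edge whenever $yzx\in E$, with the same color. It has two properties.
\begin{itemize}
\item[(L1)] Every vertex is nonadjacent to at most $n/4$ vertices, itself included.
\item[(L2)] Every edge $zx$ lies in at most $n/4-1$ triangles that are not monochromatic, because the third vertex of such a triangle is in $\overline N(zx)$.
\end{itemize}
The case of length four in the next claim was proved in \cite{BLM} for codegree above $7n/9$.

\begin{claim}\label{clm:alt}
No link contains a closed walk whose colors alternate. Consequently every nonempty $U\subseteq V\setminus\{y\}$ contains a vertex that misses one of the colors in $L_y[U]$.
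\end{claim}

\begin{proof}
Let $v_1\dots v_{2m}$ be such a walk in $L_y$, with indices extended periodically. Note that $m\ge2$. For $w\ne y$, let $\omega_i(w)=1$ if $v_iv_{i+1}w$ is a non-monochromatic triangle. Otherwise let $\omega_i(w)$ be half the number of vertices among $v_i,v_{i+1}$ that are not adjacent to $w$. By (L1) and (L2),
\[
\sum_{w\ne y}\sum_{i=1}^{2m}\omega_i(w)\le2m\cdot\frac n4+2m\Bigl(\frac n4-1\Bigr)<m(n-1).
\]
So for some $w$ the values $\omega_i=\omega_i(w)\in\{0,\frac12,1\}$ include more zeros than ones in each period. Hence there are $i<j\le i+2m$ with $\omega_i=\omega_j=0$ and $\omega_l=\frac12$ for $i<l<j$.

The vertices $v_{i+1},\dots,v_j$ are alternately adjacent and nonadjacent to $w$, and both $v_{i+1}$ and $v_j$ are adjacent to $w$. So $j-i$ is odd. The triangles $v_iv_{i+1}w$ and $v_jv_{j+1}w$ are therefore monochromatic of different colors, say red and blue in this order. If $m=2$ they share an edge, which is impossible. If $m>2$, there is $k\equiv i+1\pmod2$ such that $wv_k$ is red and $wv_{k+2}$ is blue. Then $wv_kv_{k+1}v_{k+2}$ is an alternating closed walk of length four, which we have just excluded.

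Finally, if every vertex of $L_y[U]$ met both colors, then an alternating walk could be continued forever, and would contain a closed one.
\end{proof}

\begin{claim}\label{clm:pure}
Every vertex $y$ lies in a red pair or in a blue pair, but not in both.
\end{claim}

\begin{proof}
The first assertion is Claim~\ref{clm:alt} with $U=V\setminus\{y\}$. Suppose that $yx$ is red and $yq$ is blue. Then $x$ and $q$ are nonadjacent in $L_y$, so by (L1) their common neighborhood $U$ has at least $n/2+1$ vertices. By Claim~\ref{clm:alt} and symmetry, we may assume that some $z\in U$ has no blue neighbor in $U$. Then $z$ has more than $n/4$ red neighbors in $U$. Each forms a non-monochromatic triangle with the blue edge $qz$, contrary to (L2).
\end{proof}

We give each vertex the color of the non-mixed pairs that contain it. Let $M(y)$ be the set of $z$ for which $yz$ is mixed, and let $P(y)=V\setminus(M(y)\cup\{y\})$. All vertices of $P(y)$ have the color of $y$. Let $A(y)$ be the set of $z\in M(y)$ that send no edge of $L_y$ of the color of $y$ to $M(y)$. We claim that
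\begin{equation}\label{eq:AP}
|A(y)|,|P(y)|\ge n/4+1\quad\text{if }M(y)\ne\emptyset.
\end{equation}
Indeed, let $y$ be red, so that all blue edges of $L_y$ lie inside $M(y)$. If $A(y)=M(y)$, take any $z\in M(y)$. Otherwise every vertex of $M(y)\setminus A(y)$ has a red neighbor in this set, and Claim~\ref{clm:alt} provides a vertex $z$ of this set with no blue neighbor in it. In both cases $B(yz)\subseteq A(y)$. Moreover $R(yz')\subseteq P(y)$ for any $z'\in A(y)$. Now \eqref{eq:AP} follows from \eqref{eq:rb}.

\begin{claim}\label{clm:one}
All vertices have the same color.
\end{claim}

\begin{proof}
Suppose not. Two vertices of different colors form a mixed pair, so \eqref{eq:AP} applies to every vertex. Let $v_1$ belong to a color class of size at most $n/2$. This class contains $P(v_1)$, so it does not contain all of $A(v_1)$. Choose $v_2\in A(v_1)$ of the other color.

Suppose that $v_i$ and $v_{i+1}\in A(v_i)$ have different colors. By (L1) and \eqref{eq:AP}, there is $v_{i+2}\in A(v_{i+1})$ such that $T_i=v_iv_{i+1}v_{i+2}$ is an edge. As $v_i\in M(v_{i+1})$, the edge $T_i$ does not have the color of $v_{i+1}$, so it has the color of $v_i$. As $v_{i+1}\in A(v_i)$, every vertex that forms an edge of this color with $v_iv_{i+1}$ lies in $P(v_i)$. Hence $v_{i+2}$, and every vertex that extends $T_i$ to a tetrahedron, has the color of $v_i$. In particular the construction continues indefinitely, and we may assume that the sequence $(v_i)$ is periodic, with period $2m$ say.

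Every vertex of the color opposite to $v_i$, other than $v_{i+1}$, lies in
\[
\overline N(v_iv_{i+1})\cup\overline N(v_{i+1}v_{i+2})\cup\overline N(v_iv_{i+2}).
\]
We sum over one period. The term $\overline N(v_iv_{i+1})$ is used for $T_{i-1}$ and for $T_i$, but for vertices of different colors. We obtain $m(n-2)\le4m(n/4-1)$, which is false.
\end{proof}

By symmetry we assume that all vertices are red, so there are no blue pairs. A \emph{fork} in $L_y$ is a triple $(z,x,w)$ such that $zx$ is red, $zw$ is blue, and $x,w$ are nonadjacent. In a fork we have $z,w\in M(y)$.

\begin{lemma}\label{lem:fork}
If $M(y)\ne\emptyset$, then $L_y$ contains fewer than $|M(y)|(n^2/16-1)$ forks.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:conn}]
Let $N$ be the number of mixed pairs. The pairs in a blue edge are mixed, so $N>0$. If $yz$ is mixed, $x\in R(yz)$ and $w\in B(yz)$, then $yzxw$ is not a tetrahedron. So $(z,x,w)$ is a fork in $L_y$, or $(y,x,w)$ is a fork in $L_z$. By \eqref{eq:prod}, the links contain at least $N(n^2/8-2)$ forks in total. Since $\sum_y|M(y)|=2N$, this contradicts Lemma~\ref{lem:fork}.
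\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:fork}]
We work in $L_y$ and write $M,P,A$ for $M(y),P(y),A(y)$. Let $R(z)$, $B(z)$ and $D(z)$ be the sets of red neighbors, blue neighbors and non-neighbors of $z$, where $z\in D(z)$. Put
\[
\mu=|M|=n/2+u,\qquad u^+=\max\{u,0\},
\]
so that $|P|=n/2-u-1$. For $z,w\in M$ define
\[
N_z=R(z)\cap P,\qquad\tau(z)=n/4-|P\setminus N_z|,\qquad\dist(z,w)=|N_z\triangle N_w|.
\]
No blue edge meets $P$, so $P\setminus N_z=D(z)\cap P$. By (L1),
\begin{equation}\label{eq:tau}
\tau(z)\ge|D(z)\cap M|\ge1\qquad\text{and}\qquad|N_z|=\tau(z)+n/4-u-1.
\end{equation}

The number of forks $(z,x,w)$ with $x\in P$ is the sum of $\dist(z,w)$ over all blue edges $zw$. We will charge the forks with $x\in M$ to the distances of the other pairs in $M$.

\smallskip
\textbf{Forks inside $M$.} For a red edge $xz$ in $M$, let
\[
\kappa(xz)=\max\Bigl\{0,\tfrac12\bigl(\tau(x)+\tau(z)-\dist(x,z)\bigr)\Bigr\}.
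\]
By \eqref{eq:tau} we have $\dist(x,z)\ge|\tau(x)-\tau(z)|$, and so $\kappa(xz)\le\min\{\tau(x),\tau(z)\}$.

Fix a fork $(z,x,w)$ with $x\in M$. Let $h=|R(z)\cap B(w)|$, and let $c(x,w)=|R(x)\cap B(w)|$ be the number of forks with these $x$ and $w$. Applying (L2) to $zw$ gives $|N_z\cap N_w|+h\le n/4-1$. By \eqref{eq:tau},
\[
\dist(x,z)+\dist(x,w)\ge\dist(z,w)\ge\tau(z)+\tau(w)-2u+2h.
\]
Adding $\dist(x,w)\ge\tau(x)-\tau(w)$, we get
\begin{equation}\label{eq:dxw}
\dist(x,w)+u\ge\tfrac12\bigl(\tau(x)+\tau(z)-\dist(x,z)\bigr)+h.
\end{equation}
Applying (L2) to $xz$ gives $|B(x)\setminus D(z)|+|R(x)\cap B(z)|\le n/4-1<|B(x)|$. Hence $|R(x)\cap B(z)|\le|B(x)\cap D(z)|$. Splitting $R(x)\cap B(w)\subseteq M$ according to $R(z)$, $B(z)$ and $D(z)$, we find that
\begin{equation}\label{eq:cxw}
c(x,w)\le h+|B(x)\cap D(z)|+|R(x)\cap D(z)\cap M|\le h+\tau(z).
\end{equation}
It follows that
\begin{equation}\label{eq:charge}
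\frac{\kappa(xz)}{\tau(z)}\le\frac{\dist(x,w)+u^+}{c(x,w)}.
\end{equation}
This is trivial if $\kappa(xz)=0$. Otherwise \eqref{eq:dxw} and \eqref{eq:cxw} show that the right side is at least $(\kappa(xz)+h)/(\tau(z)+h)$, which suffices because $\kappa(xz)\le\tau(z)$.

Let the fork send a charge of $\kappa(xz)/\tau(z)$ to the non-edge $xw$, and the remaining $1-\kappa(xz)/\tau(z)\ge0$ to the red edge $xz$. A non-edge cannot occur in forks both as $(x,w)$ and as $(w,x)$, since this would give an alternating 4-cycle. Moreover $x\notin A$, and each $x$ occurs with at most $\tau(x)$ vertices $w$. So by \eqref{eq:charge}, the non-edges in $M$ receive in total at most the sum of their distances plus $u^+\sum_{x\in M\setminus A}\tau(x)$. A red edge $xz$, with $\kappa=\kappa(xz)$, receives at most
\[
\tau(x)\Bigl(1-\frac{\kappa}{\tau(z)}\Bigr)+\tau(z)\Bigl(1-\frac{\kappa}{\tau(x)}\Bigr)\le\tau(x)+\tau(z)-2\kappa\le\dist(x,z).
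\]

\smallskip
\textbf{The total count.} For $x\in P$ let $k_x=|D(x)\cap M|$. The distances of all pairs in $M$ sum to $\sum_{x\in P}k_x(\mu-k_x)$. Hence the number $Z$ of forks satisfies
\[
Z\le\sum_{x\in P}k_x(\mu-k_x)+u^+\sum_{x\in M\setminus A}\tau(x).
\]
If $u\le0$, then $|P|+\mu=n-1$ gives
\[
Z\le|P|\mu^2/4\le\mu(n-1)^2/16<\mu(n^2/16-1).
\]
Now let $u>0$. We have $k_x(\mu-k_x)\le n^2/16+uk_x$ and $\sum_{x\in P}k_x=\mu n/4-\sum_{z\in M}\tau(z)$. For $z\in A$, \eqref{eq:tau} and \eqref{eq:rb} give $\tau(z)\ge\mu-|B(z)|\ge u$. Using \eqref{eq:AP}, we conclude that
\[
Z\le\frac{|P|n^2}{16}+u\Bigl(\frac{\mu n}4-\sum_{z\in A}\tau(z)\Bigr)\le\frac{|P|n^2}{16}+\frac{un^2}8=\frac{(\mu-1)n^2}{16}.
\]
This is less than $\mu(n^2/16-1)$, because $\mu<n\le n^2/16$.
\end{proof}

\end{document}
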